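\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\rme}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\av}{{\rm av}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\err}{{\rm err}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{Quasi-Periodic Motions of a Viscous Film\\ on a Rotating Cylinder}
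\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the exact free boundary Stokes equations for a liquid
layer without surface tension, inside or outside a rotating
horizontal cylinder, have linearly stable invariant tori of every
finite dimension. For almost all values of the volume and of a small
gravity parameter, every finite set of neutral modes of the steady
film gives rise to quasi-periodic solutions of the nonlinear problem.

MSC-class: 76D07, 37K55, 35R35, 47A55

keywords: rimming flow, Stokes equations, non-self-adjoint, neutral
modes, KAM theory, small divisors.
\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{BOS} modelled small disturbances
of a viscous film in a rotating horizontal cylinder by the equation
\begin{equation}
f_t=\eps_0(\sin(\theta)f_\theta)_\theta+f_\theta .\label{bos}
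\end{equation}
They found that all its normal modes oscillate without growth or
decay, although other solutions explode in finite time. Davies
\cite{D} proved that the resolvent is compact and gave numerical
evidence against the basis property. Weir \cite{W} proved that the
frequencies are real. Chugunova, Karabash and Pyatkov \cite{CKP}
showed that the eigenfunctions are complete but are not an
unconditional basis. More general coefficients are treated in
\cite{BLM,BMR}.

Equation (\ref{bos}) is a linearization of a long wave approximation,
and it is ill-posed. These results therefore do not tell us whether
the liquid can really perform the undamped oscillations. There is
reason for doubt, because the modes are almost resonant and films
with little surface tension tend to steepen into fronts \cite{HKM}.

We answer this question for the full nonlinear two-dimensional Stokes
problem, with a layer of any thickness, either inside the cylinder or
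outside it as in \cite{Mof}. The parameters are the mean radius
$a\ne1$ of the free surface and the strength $g$ of gravity. Our main
result, Theorem~\ref{main} with Corollary~\ref{ae}, is the following.
\emph{For almost every $(a,g)$ in a neighbourhood of the axis $g=0$,
every finite set of normal modes of the steady film gives rise to
exact analytic solutions of arbitrarily small amplitude which are
quasi-periodic in time, with one independent frequency for each
mode.} Linearized disturbances of these solutions grow at most
linearly in time. Thus a viscous liquid driven at a constant rate has
invariant tori of every dimension.

The closest earlier nonlinear result that we know is that of
Karabash, Lienstromberg and Vel\'azquez \cite{KLV}, who obtain
periodic solutions by Hopf bifurcation in a thin film model with
surface tension. Quasi-periodic free boundaries are known for
inviscid fluids \cite{BBHM,BHM,HR}, and quasi-periodic viscous flows
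are known when the force is itself quasi-periodic \cite{FM}. We know
of no previous KAM theorem for a viscous free boundary problem.

Several of our ideas are borrowed. Reversibility replaces Hamiltonian
structure as in \cite{Mos}, and the Newton method in a frame attached
to the approximate torus follows \cite{LGJV}. The non-degeneracy
condition is that of R\"ussmann \cite{Ru,BBM}; a radius serves as the
parameter in \cite{HR} as well. Yuan \cite{Y} showed how to exploit
normal frequencies which have a finite limit point. The particular
features of the present problem are the cancellation in
Lemma~\ref{bounds} and the independence of the frequencies in
Theorem~\ref{indep}. We use the classical theory of the linear Stokes
system \cite{Poz}, but no KAM theorem is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lagrangian Form of the Problem}

We choose units in which the radius of the cylinder, its angular
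velocity and the viscosity equal $1$. The free surface is a closed
curve $X(\theta)$, $\theta\in\T=\R/2\pi\Z$, which encloses the area
$\pi a^2$ and is close to $X^a=a(\cos\theta,\sin\theta)$. The liquid
lies between this curve and the wall $|x|=1$. We write
$x^\perp=(-x_2,x_1)$, $X'=\pa_\theta X$ and $N=-X'^\perp$. Dot
products are always bilinear. If $u$ is the velocity, $\varpi$ the
pressure and $\sigma=\nabla u+\nabla u^T-\varpi I$ the stress, the
equations are
\begin{equation}
\begin{array}{c}
\dv\sigma=ge_2,\quad \dv u=0\ \mbox{ in the liquid},\qquad
u=x^\perp\ \mbox{ on the wall},\\[1mm]
\sigma N=0,\quad \pa_tX=u\ \mbox{ on the free surface}.
\end{array}\label{stokes}
\end{equation}

By Korn's inequality the homogeneous system $\dv\sigma=0$, $\dv u=0$
has a unique solution with $u=0$ on the wall and $-\sigma N=F(\theta)$
on the curve. We denote its trace $u\circ X$ by $\cV(X)F$.
Incompressibility gives
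\begin{equation}
\int_\T N\cdot\cV(X)F\,d\theta=0.\label{flux}
\end{equation}
On subtracting the rigid rotation and the hydrostatic pressure,
(\ref{stokes}) becomes
\begin{equation}
\pa_tX=U(X):=X^\perp+gW(X),\qquad W(X):=\cV(X)\big((X\cdot e_2)N\big).
\label{evol}
\end{equation}

\begin{lemma}\label{shape}
Let $Y$ be a variation of $X$ and put $\zeta=N\cdot Y$. Then
\begin{equation}
N\cdot DU(X)Y+U(X)'\cdot Y^\perp=R(X)\zeta,\label{star}
\end{equation}
where
\begin{equation}
R(X)\zeta=gN\cdot\cV(X)\big(\zeta e_2-(b\zeta X')'\big),\qquad
b=\frac{4X'\cdot W(X)'}{(X'\cdot X')^2}.\label{Rdef}
\end{equation}
\end{lemma}

\Proof Every plane vector field $v$ satisfies the pointwise identity
\begin{equation}
N\cdot(Y\cdot\nabla)v+(v\circ X)'\cdot Y^\perp=\zeta\,\dv v.\label{trace}
\end{equation}
In particular the term $X^\perp$ contributes nothing to (\ref{star}).
Let $u,\sigma$ be the solution with $g=1$ and the wall at rest, so
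that $W=u\circ X$. It depends smoothly on the curve, as one sees by
pulling it back to a fixed domain. Its variation $\dot u,\dot\sigma$
at fixed $x$ solves the homogeneous system and vanishes on the wall.
Since $DW(X)Y=\dot u+(Y\cdot\nabla)u$, (\ref{trace}) shows that the
left side of (\ref{star}) is $gN\cdot\dot u$.

Differentiating $\sigma(X)N=0$ and applying (\ref{trace}) to the rows
of $\sigma$ gives
\[
-\dot\sigma N=\zeta e_2-(\sigma Y^\perp)'.
\]
The symmetric matrix $\sigma$ annihilates $N$ and the rate of strain
has trace zero, so the other eigenvalue of $\sigma$ is
$4X'\cdot W'/(X'\cdot X')$. Since $Y^\perp\cdot X'=\zeta$, we obtain
$\sigma Y^\perp=b\zeta X'$.

We seek solutions of the form $X(\omega t,\theta+mt)$, where
$X(\vp,\theta)$ is defined on $\T^d\times\T$. Putting
$\Omega=(\omega,m)$ and $\pa_\Omega=\omega\cdot\pa_\vp+m\pa_\theta$,
we have to solve
\[
E:=\pa_\Omega X-U(X)=0.
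\]

\begin{corollary}\label{frame}
For any $X$ and $\Omega$ the operator $\cL=\pa_\Omega-DU(X)$ satisfies
\begin{eqnarray}
N\cdot\cL Y&=&(\pa_\Omega-R(X))(N\cdot Y)-E'\cdot Y^\perp,\label{normal}\\
\cL(\xi X')&=&(\pa_\Omega\xi)X'+\xi E'\label{tangent}
\end{eqnarray}
for all vector functions $Y$ and scalar functions $\xi$.
\end{corollary}

\Proof The first identity follows from (\ref{star}) and
$Y\cdot\pa_\Omega N=(U'+E')\cdot Y^\perp$. The second holds because
$U$ commutes with reparametrizations, so that $DU(X)(\xi X')=\xi U'$.

Reflection in the horizontal axis reverses both gravity and the
rotation. If
\[
(\cS X)(\vp,\theta)=\diag(1,-1)X(-\vp,-\theta)
\]
then $U(\cS X)=-\cS U(X)$. We call $X$ symmetric if $\cS X=X$ and
antisymmetric if $\cS X=-X$. Scalar functions are even or odd with
respect to $(\vp,\theta)\mapsto(-\vp,-\theta)$. An operator is even
if it preserves parity and odd if it reverses it. If $X$ is symmetric
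then so is $N$, the functions $X'$, $\pa_{\vp_i}X$ and $E$ are
antisymmetric, and $R(X)$ is odd.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compactness of the Operator $R$}

In this section we prove that $R(X)$, which takes the place of the
indefinite diffusion in (\ref{bos}), has order $-1$.

{\bf Hypothesis} A number $a_0>0$ with $a_0\ne1$ is fixed for the
rest of the paper, and constants may depend on it.

For $L=(k,l)\in\Z^d\times\Z$ let $|L|$ be the $l^1$ norm and
$\langle L\rangle=\max\{1,|L|\}$. We put
\[
\|f\|_s=\sum_L\rme^{s|L|}|\hat f(L)|,\qquad
\|f\|_s^*=\sum_L\langle L\rangle^2\rme^{s|L|}|\hat f(L)|.
\]
Our operators act in the variable $\theta$ and depend on $\vp$ as a
parameter. If
$A\rme^{ij'\theta}=\sum_{k,j}A_{j,j'}(k)\rme^{i(k\cdot\vp+j\theta)}$
we put
\[
|A|_s=\sum_{L=(k,l)}\rme^{s|L|}\sup_j\,\langle j\rangle|A_{j,j-l}(k)|.
\]
Then $|AB|_s\le|A|_s|B|_s$ and $\|Af\|_s\le|A|_s\|f\|_s$. Let $\cR_s$
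be the Banach algebra of operators with finite norm whose row $j=0$
vanishes. Elements of $1+\cR_s$ preserve the average $\av(f)$ over
$\T^{d+1}$. The commutator $[\pa_\Omega,A]$ is obtained by multiplying
the entries of $A$ by $i\Omega\cdot L$.

\begin{lemma}\label{bounds}
There exist $s_0\in(0,1/2)$, $\rho>0$ and $C$ such that, if
$0<\delta<s\le s_0$, the maps $U$ and $R$ extend holomorphically to
all complex $X$ and $g$ with $\|X-X^{a_0}\|_s^*<\rho$ and $|g|<1$.
Moreover $R(X)\in\cR_{s-\delta}$ and
\[
\|U(X)\|_{s-\delta}+|R(X)|_{s-\delta}\le\delta^{-C}.
\]
\end{lemma}

\Proof Suppose first that $d=0$. Let $\cK_s$ be the Banach algebra of
integral operators whose matrix kernels are bounded and holomorphic
for $|{\rm Im}\,\theta|,|{\rm Im}\,\vartheta|<s$, normed by $2\pi$
times the supremum. Let $|\pa|^{-1}$ multiply $\rme^{in\theta}$ by
$1/|n|$ and annihilate constants. It is convolution with
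$-\pi^{-1}\log|2\sin(\theta/2)|$. Put $\iota={\rm sgn}(1-a_0)$. Below,
$A,A_1,A_2,\dots$ denote $\cK_s$-valued functions of $X$ which are
holomorphic on the stated ball and bounded uniformly in $s\le s_0$.
We claim that
\begin{equation}
\cV(X)=\frac{\iota}{2}|\pa|^{-1}+A(X).\label{Vform}
\end{equation}

Let $G_e(x,y)$ and $T_e(x,y)$ be the velocity and stress at $x$ due to
a point force $e$ at $y$, with zero velocity on the boundary of the
disc $|x|<1$ if $a_0<1$, or of the annulus $1<|x|<2a_0$ if $a_0>1$.
With $z=x-y$ they differ from
\[
\frac1{4\pi}\Big(-e\log|z|+\frac{(z\cdot e)z}{|z|^2}\Big),\qquad
-\frac{(z\cdot e)\,z\otimes z}{\pi|z|^4}
\]
by solutions of a Dirichlet problem with data analytic in $y$. By
interior regularity these corrections are jointly analytic near
$|x|=|y|=a_0$. For real $X$, Green's formula for $v=\cV(X)F$ reads
\[
\frac\iota2\,v(\theta)\cdot e-\int_\T v(\vartheta)\cdot
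T_eN(\vartheta)\,d\vartheta=\int_\T G_e\cdot F(\vartheta)\,d\vartheta,
\]
where $x=X(\vartheta)$ and $y=X(\theta)$. The three quotients
\[
\frac{z}{\rme^{i\vartheta}-\rme^{i\theta}},\qquad
\frac{z\cdot N(\vartheta)}{(\rme^{i\vartheta}-\rme^{i\theta})^2},\qquad
\frac{z\cdot z}{4\sin^2((\theta-\vartheta)/2)}
\]
are holomorphic on the product of the strips, also for complex $X$,
and are bounded in terms of $\|X\|^*_s$. The last is close to $a_0^2$
if $\rho$ is small. For small $s_0$ and $\rho$ we therefore have
\begin{equation}
v+A_1v=\frac\iota2|\pa|^{-1}F+A_2F.\label{high}
\end{equation}
Let $\Pi_J$ be the projection onto the Fourier modes $|n|\le J$. After
halving $s_0$ we can fix $J$ so that $(1-\Pi_J)A_1(X^{a_0})$ has norm
at most $1/4$ in $\cK_{s_0}$.

The low modes require another equation. Let $w$ be the solution which
defines $\cV(X^{a_0})(e\,\rme^{-in\theta})$. It is a finite sum of
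separated solutions in polar coordinates, so it extends analytically
to all $x\ne0$. The reciprocal theorem in the domain bounded by $X$
gives
\[
-\int_\T v\cdot\sigma(w)N\,d\theta=\int_\T w(X)\cdot F\,d\theta.
\]
When $X=X^{a_0}$ the left side is $2\pi e\cdot\hat v(n)$. Hence
$\Pi_Jv+A_3v=A_4F$, where $A_3(X^{a_0})=0$. Adding this to $1-\Pi_J$
times (\ref{high}) yields
\[
\{1+(1-\Pi_J)A_1+A_3\}v=\frac\iota2|\pa|^{-1}F+A_5F.
\]
If we decrease $\rho$, the operator on the left can be inverted by a
Neumann series in $1+\cK_s$. This proves (\ref{Vform}).

The bounds on $W$ and $b$ in smaller strips follow from (\ref{Vform})
and Cauchy's estimates. We next insert (\ref{Vform}) into
(\ref{Rdef}). The term
$\zeta\mapsto N\cdot|\pa|^{-1}(b\zeta X')'$ appears to have order $0$,
but its kernel is
\[
-\frac1{2\pi}\cot\Big(\frac{\theta-\vartheta}2\Big)\,
N(\theta)\cdot X'(\vartheta)\,b(\vartheta),
\]
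which is holomorphic because $N\cdot X'=0$. Therefore
\[
R(X)=\frac{\iota g}2(N\cdot e_2)|\pa|^{-1}+\tilde A,
\]
where $\tilde A$ has norm at most $\delta^{-C}$ in $\cK_{s-\delta/2}$.

If $d>0$ we apply this to $X(\vp,\cdot)$ for each complex $\vp$ with
$|{\rm Im}\,\vp_i|<s$. The entries of $\tilde A$ are then bounded by
$\delta^{-C}\exp\{-(s-\delta/2)(|k|+|j|+|j'|)\}$. For the other term
we use $\langle j\rangle/|j'|\le2\langle j-j'\rangle$. Summation gives
the required bound, and the row $j=0$ vanishes by (\ref{flux}).

The identities and symmetries of the last section extend to complex
$X$ by analytic continuation. On the ball of radius $3\rho/4$ the
first two derivatives of $U$ and $R$ satisfy bounds of the same form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Iterative Step}

We shall solve $E=0$ and reduce $\pa_\Omega-R(X)$ to constant
coefficients simultaneously. Fix distinct positive integers
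$n_1,\dots,n_d$, where $d=0$ is allowed, and put
$\cJ=\{0,\pm n_1,\dots,\pm n_d\}$. We write $j\sim j'$ if $j=j'$ or
both lie in $\cJ$. Let $\Pi$ be the Fourier projection onto the span
of the $\rme^{ij\theta}$, $j\in\cJ$; it includes averaging over $\vp$.
Let $\cO$ be the span of the functions $\sin(n_i\theta)$.

A \emph{normal form} is an odd operator, independent of $\vp$,
\[
M=i\,\diag(\mu_j)+B,
\]
where $\mu_j=0$ for $j\in\cJ$, the entries of $B$ vanish outside
$\cJ\times\cJ$, and $B\cO=0$. Since $B$ is odd its range lies in
$\cO$, so $B^2=0$.

A \emph{state} $Z=(X,\Omega,\Phi,M)$ consists of a symmetric $X$, a
vector $\Omega\in\C^{d+1}$, an even invertible $\Phi\in1+\cR_s$, and a
normal form such that $\Lambda:=M-m\pa_\theta\in\cR_s$. Its
\emph{defects} are $E$, the area defect
$\alpha=\frac12(\av(X\cdot N)-a^2)$, and the operator $P$ defined by
\[
\Phi^{-1}(\pa_\Omega-R(X))\Phi=\omega\cdot\pa_\vp+M+P.
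\]
Note that $P$ is odd and that its row $j=0$ vanishes. A state is real
if $X$ and $\Omega$ are real and $\Phi$ and $M$ preserve real
functions. The $\mu_j$ are then real, because oddness gives
$\mu_{-j}=-\mu_j$ and reality gives $\mu_{-j}=-\overline{\mu_j}$.

Given an amplitude $\eps\in(0,1]$ we define
\begin{eqnarray*}
\err_s(Z)&=&\eps^{-1}(\|E\|_s+|\alpha|)+|P|_s,\\
\dist_s(Z_+,Z)&=&\eps^{-1}\|X_+-X\|_s^*+|\Omega_+-\Omega|
+|\Phi_+-\Phi|_s+|\Lambda_+-\Lambda|_s.
\end{eqnarray*}
The functions $z_i=\eps^{-1}\Phi^{-1}(N\cdot\pa_{\vp_i}X)$ are odd, so
$Tc=\sum c_i\Pi z_i$ maps $\C^d$ to $\cO$. We will assume that
\begin{equation}
\begin{array}{c}
\|X-X^{a_0}\|_s^*\le\rho/2,\\[1mm]
|\Omega|,\ |\Phi^{\pm1}-1|_s,\ |\Lambda|_s,\
\eps^{-1}\|\pa_{\vp_i}X\|_s,\ \|T^{-1}\|\ \le\ C_0.
\end{array}\label{H}
\end{equation}
The \emph{divisors} of $Z$ are the numbers $\Omega\cdot L$ with
$L\ne0$ and the numbers
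\begin{equation}
\chi=\omega\cdot k+\mu_j-\mu_{j'}\qquad(k\ne0\mbox{ or }j\not\sim j').
\label{div}
\end{equation}
In the second case we put $L=(k,j-j')$. In both cases we call $|L|$
the order of the divisor. By (\ref{H}) we have
$|\mu_j-jm|\le C/\langle j\rangle$, and so
\begin{equation}
|\chi-\Omega\cdot L|\le C/\langle j\rangle+C/\langle j'\rangle.
\label{tail}
\end{equation}

\begin{lemma}\label{step}
There is a constant $C_1$, depending only on $\cJ$ and $C_0$, with the
following property. Let $0<\eta\le1/2$, $0<10\delta<s\le s_0$ and
$\Gamma=(\eta\delta)^{-C_1}$. Suppose that $Z$ satisfies (\ref{H}),
that $\err_s(Z)\le\gamma\le\Gamma^{-1}$, and that all divisors of
order at most $K=\delta^{-1}\log(1/\gamma)$ have modulus at least
$\eta$. Then there is a state $Z_+$ such that
\[
\dist_{s-10\delta}(Z_+,Z)\le\Gamma\gamma,\qquad
\err_{s-10\delta}(Z_+)\le\Gamma\gamma^2.
\]
The construction preserves reality and holomorphic dependence on
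$(a,g)$, and $Z_+=Z$ if the defects of $Z$ vanish.
\end{lemma}

\Proof In this proof $O(x)$ denotes a quantity whose norm is at most
$x$ times a fixed power of $(\eta\delta)^{-1}$. Each differentiation,
truncation estimate or use of Lemma~\ref{bounds} reduces the width by
$\delta$, and fewer than ten successive reductions occur. Let $\cT$ be
the truncation of functions or operators to $|L|\le K$. Then $1-\cT$
gains the factor $\rme^{-K\delta}=\gamma$.

\emph{The normal correction.} The function
$f=\eps^{-1}\Phi^{-1}(N\cdot E)$ is odd and is $O(\gamma)$. Let $w_0$
be the constant $-\alpha/\eps$ and put
$\dot\omega=-T^{-1}(\Pi f+Bw_0)$. Define $w$ by $\Pi w=w_0$ and
\[
(1-\Pi)w=-(\omega\cdot\pa_\vp+M)^{-1}\cT(1-\Pi)
\Big(f+\sum\dot\omega_iz_i\Big).
\]
On each block which occurs here, $\omega\cdot\pa_\vp+M$ equals $i\chi$
or $i\chi+B$, where $\chi$ is a divisor (\ref{div}) with $j'=0$. Since
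$(i\chi+B)^{-1}=(i\chi)^{-1}+\chi^{-2}B$, both $\dot\omega$ and the
even function $w$ are $O(\gamma)$, and
\[
f+(\omega\cdot\pa_\vp+M+P)w+\sum\dot\omega_iz_i=O(\gamma^2).
\]
Put $\zeta=\eps\Phi w$, $\nu=N/(N\cdot N)$ and
\[
G=E+\cL(\zeta\nu)+\dot\omega\cdot\pa_\vp X.
\]
Then $\av(\zeta)=-\alpha$ and $G=O(\eps\gamma)$, while (\ref{normal})
gives $N\cdot G=O(\eps\gamma^2)$.

\emph{The tangential correction.} We have $G=hX'+(N\cdot G)\nu$, where
$h$ is even and is $O(\eps\gamma)$. Put $\dot m=-\av(h)$ and let $\xi$
be the odd trigonometric polynomial
$-\pa_\Omega^{-1}\cT(h+\dot m)$. Define
\[
Y=\zeta\nu+\xi X',\qquad X_+=X+Y,\qquad
\dot\Omega=(\dot\omega,\dot m),\qquad\Omega_+=\Omega+\dot\Omega.
\]
Then $Y$ is symmetric and is $O(\eps\gamma)$. By (\ref{tangent}),
\begin{eqnarray*}
E_+&=&(N\cdot G)\nu+((1-\cT)h)X'+\xi E'+\pa_{\dot\Omega}Y\\
&&-\,\{U(X+Y)-U(X)-DU(X)Y\}\ =\ O(\eps\gamma^2).
\end{eqnarray*}
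Also $\alpha_+=\alpha+\av(\zeta)+O(\eps^2\gamma^2)=O(\eps\gamma^2)$.

\emph{The conjugation.} We have
$\Phi^{-1}(\pa_{\Omega_+}-R(X_+))\Phi=\pa_{\Omega_+}+\Lambda+\tilde P$,
where
\[
\tilde P=P+\Phi^{-1}\{[\pa_{\dot\Omega},\Phi]-(R(X_+)-R(X))\Phi\}
=O(\gamma).
\]
Let $P_0$ consist of the entries of $\tilde P$ with $k=0$ and
$j\sim j'$. Let $I_\chi$ divide each of the other entries by $i\chi$,
and put ${\rm ad}\,A=[B,A]$. These two maps commute, because $\mu_j$
is constant on $\cJ$, and ${\rm ad}^3=0$. Hence
\[
\Psi=-(I_\chi-{\rm ad}\,I_\chi^2+{\rm ad}^2I_\chi^3)\,\cT(\tilde P-P_0)
\]
solves $[\omega\cdot\pa_\vp+M,\Psi]=-\cT(\tilde P-P_0)$. It is even,
its row $j=0$ vanishes, and it is $O(\gamma)$. Put
$\Phi_+=\Phi(1+\Psi)$ and $\tilde M=m_+\pa_\theta+\Lambda+P_0$. Then
\begin{equation}
\Phi_+^{-1}(\pa_{\Omega_+}-R(X_+))\Phi_+
=\omega_+\cdot\pa_\vp+\tilde M+O(\gamma^2),\label{conj}
\end{equation}
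because the remainder equals
\[
(1+\Psi)^{-1}\{(1-\cT)(\tilde P-P_0)+[\pa_{\dot\Omega},\Psi]
+\tilde P\Psi-\Psi P_0\}.
\]

\emph{The resonant block.} The operator $\tilde M$ has all the
properties of a normal form except that it need not annihilate $\cO$.
Apply (\ref{normal}) at $X_+$ to the function $\pa_{\vp_i}X_+$, whose
image under $\cL_+$ is $\pa_{\vp_i}E_+=O(\eps\gamma^2)$. Together with
(\ref{conj}) this gives
\[
(\omega_+\cdot\pa_\vp+\tilde M)z_i^+=O(\gamma^2).
\]
Applying $\Pi$ we obtain $\tilde MT_+=O(\gamma^2)$. Now
$T_+=T+O(\gamma)$, so $\|T_+^{-1}\|\le2C_0$ if $C_1$ is large enough.
The restriction of $\tilde M$ to $\cO$ is therefore $O(\gamma^2)$. Let
$\Pi_\cO$ be the orthogonal projection of $L^2(\T)$ onto $\cO$. Then
$M_+=\tilde M(1-\Pi_\cO)$ is a normal form and $P_+=O(\gamma^2)$. The
last assertions of the lemma are evident from the formulae.

We will iterate the lemma, starting from a width $s$, with
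\begin{equation}
\delta_n=2^{-n}s/40,\qquad\gamma_{n+1}=\gamma_n^{3/2},\qquad
\Gamma_n\le\gamma_n^{-1/2}.\label{scheme}
\end{equation}
The $n$th step then moves the state by at most $\gamma_n^{1/2}$.
Suppose that the initial state satisfies (\ref{H}) with $\rho/3$ and
$C_0/2$ in place of $\rho/2$ and $C_0$, and that $\gamma_0$ is small.
Then (\ref{H}) persists. Provided the divisor conditions hold at every
step, the states converge at width $s/2$ to a state whose defects
vanish.

\begin{theorem}\label{steady}
There is a complex polydisc $\cP$ centred at $(a_0,0)$, and there are
bounded holomorphic functions $X_*$, $m_*$, $\Phi_*^{\pm1}$ and $r_j$
of $p=(a,g)\in\cP$, such that $X_*$ encloses the area $\pi a^2$ and
\[
m_*X_*'=U(X_*),\qquad
\Phi_*^{-1}(m_*\pa_\theta-R(X_*))\Phi_*=i\,\diag(\lambda_j),\qquad
\lambda_j=jm_*+r_j.
\]
They form a state of width $s_0/4$ which is real for real $p$, and
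\[
\|X_*-X^{a_0}\|^*_{s_0/4}\le\rho/4,\qquad|m_*-1|\le1/8,\qquad
|r_j|\le1/(8\langle j\rangle).
\]
If $g=0$ then $X_*=X^a$, $m_*=1$, $\Phi_*=1$ and $r_j=0$.
\end{theorem}

\Proof Take $d=0$, $\eps=1$ and $s=s_0/2$. The error of the state
$(X^a,1,1,\pa_\theta)$ is at most $C|g|$. As long as $|m-1|$ and
$|\Lambda|$ are at most $1/8$, every divisor has modulus at least
$1/2$. We may therefore use (\ref{scheme}) with $\eta_n=1/2$
throughout a sufficiently small polydisc.

The solution $X_*(\theta+m_*t)$ is the steady film, and its normal
modes are $\rme^{-i\lambda_jt}\Phi_*\rme^{ij\theta}$. They are neutral
and, unlike those of (\ref{bos}), they form a Riesz basis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$(a,g)$-Dependence}

At $g=0$ the frequencies are completely resonant. In this section we
show that no linear relation between them survives for all $(a,g)$.
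The idea is to compute only the coefficient of $g^2\log a$ in $r_n$.
For integers $q\ge0$ we put $c=a^q+a^{-q}$ and
\begin{equation}
S_q(P,Q)=\frac{4a^2cQ+2q(1-a^2)\{cP+(a^q-a^{-q})Q\}}
{c^2+q^2(a-a^{-1})^2}.\label{S}
\end{equation}
In this section $P$ and $Q$ are numbers, and $e_r,e_\theta$ are the
polar unit vectors.

\begin{lemma}\label{annulus}
Let $u$ solve the homogeneous Stokes system between $r=a$ and $r=1$,
with $u=0$ on $r=1$ and with $\sigma_{rr}=2iP\rme^{iq\theta}$,
$\sigma_{r\theta}=2Q\rme^{iq\theta}$ on $r=a$. Then its wall shear
$\pa_ru_\theta|_{r=1}$ equals $S_q(P,Q)\rme^{iq\theta}$. If $q\ge2$,
or if $q=1$ and $P=Q$, then $\rme^{-iq\theta}u_r|_{r=a}$ is a linear
form in $P,Q$ whose coefficients are rational in $a$. Moreover
\begin{equation}
W(X^a)=v_0e_2-\tfrac14a^2\kappa\cos(\theta)e_\theta,\label{W0}
\end{equation}
where
\[
\kappa=\frac{(1-a^2)^2}{1+a^4},\qquad
v_0=-\frac{a^2}4\Big(\log a+\frac{1-a^4}{2(1+a^4)}\Big).
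\]
\end{lemma}

\Proof If $q=0$ then $r^2\sigma_{r\theta}$ is constant, in agreement
with (\ref{S}). Otherwise we write
$u=\nabla^\perp(\psi(r)\rme^{iq\theta})$. The biharmonic stream
functions with $\psi(1)=\psi_r(1)=0$ and wall shear
$S\rme^{iq\theta}$ are given by
\[
\psi=A\Big(\frac{r^{2-q}-r^q}{q-1}+\frac{r^{q+2}-r^{-q}}{q+1}\Big)
+\frac S{4q}\Big(\frac{r^{-q}+qr^{q+2}}{q+1}-r^q\Big),
\]
where the first quotient means $-2r\log r$ if $q=1$. Each power $r^k$
occurring here produces the stresses
\[
(\sigma_{rr},\sigma_{r\theta})=\Big(\frac{i(k-2)(k^2-q^2)}q-2iq(k-1),\
k^2-2k+q^2\Big)r^{k-2}\rme^{iq\theta}.
\]
With $w=a^{-2}-1$ the conditions on $r=a$ become
\begin{eqnarray*}
\tfrac12(P-Q)&=&(c+qwa^q)A+\tfrac14(q-1)wa^qS,\\
\tfrac12(P+Q)&=&(c-qwa^{-q})A+\tfrac14(c+wa^{-q})S,
\end{eqnarray*}
the case $q=1$ following by taking a limit. Eliminating $A$ gives
(\ref{S}). If $q=1$ then $A=a(P-Q)/4$, so the logarithm is absent
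when $P=Q$. Finally $W(X^a)$ is the trace of the real part of the
solution with $q=1$, $P=a/2$ and $Q=0$. For this solution
\[
\psi=-\frac{a^2}4\Big(r\log r+\frac{a^4/r-r^3+(1-a^4)r}{2(1+a^4)}\Big),
\]
and ${\rm Re}\,u=(\psi/r)e_2+r(\psi/r)_r\cos(\theta)e_\theta$. This
gives (\ref{W0}).

\begin{theorem}\label{indep}
The functions $m_*,\lambda_1,\lambda_2,\dots$ are linearly independent
on $\cP$.
\end{theorem}

\Proof Since $m_*=1$ and $r_n=0$ when $g=0$, it suffices to prove that
the $r_n$, $n\ge1$, are independent. We take $a$ real and expand in
powers of $g$. If $X_*=X^a+gY+O(g^2)$ and $m_*=1+gm_1+O(g^2)$ then
\[
Y'-Y^\perp+m_1(X^a)'=W(X^a).
\]
The map $Y\mapsto Y'-Y^\perp$ differentiates the polar components of
$Y$. The constants of integration are fixed by the symmetry and the
area, so (\ref{W0}) gives $m_1=0$ and
\[
Y=-v_0e_1+\xi(X^a)',\qquad\xi=-\tfrac14a\kappa\sin\theta.
\]
To first order the surface is thus a translated and reparametrized
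circle.

Write $R=g\hat R$ and $H=\hat R(X^a)$. At $X^a$ we have
$bX'=\kappa\sin(\theta)e_\theta$, so the argument of $\cV$ in
(\ref{Rdef}) is
\[
F=(1+\kappa)\zeta\sin(\theta)e_r+
\{\zeta\cos\theta-\kappa(\zeta\sin\theta)'\}e_\theta.
\]
For $\zeta=\rme^{in\theta}$ this is the sum of two of the loads in
Lemma~\ref{annulus}, namely those with $q=n\pm1$ and
$(P,Q)=(P_\pm,Q_\pm)/4a$, where
\[
P_\pm=\pm(1+\kappa),\qquad Q_\pm=\pm\kappa(n\pm1)-1.
\]
Hence $H_{j,n}=0$ unless $j=n\pm1$. Since $P_-=Q_-$ when $n=2$, and
the row $j=0$ vanishes, $H_{j,n}$ is rational in $a$ for all $n\ge1$.
Second order perturbation theory for the eigenvalue $i\lambda_n$ gives
$r_n=g^2\rho_n+O(g^3)$, where
\[
\rho_n=i\big(D\hat R(X^a)Y\big)_{n,n}+H_{n,n+1}H_{n+1,n}
-H_{n,n-1}H_{n-1,n}.
\]
Under reparametrization $\zeta$ transforms as a density. The
derivative of $\hat R$ in the direction $\xi(X^a)'$ is therefore the
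commutator of $\zeta\mapsto(\xi\zeta)'$ with $H$. In its diagonal
entries, and in the products above, $H_{1,0}$ is always multiplied by
zero. We conclude that
\begin{equation}
\rho_n=-iv_0\big(D\hat R(X^a)e_1\big)_{n,n}+\mbox{a rational function of }a.
\label{rho}
\end{equation}

A translation of the curve changes $\hat R$ through $b$ and through
$\cV$. The variation $\dot b=4a^{-4}X'\cdot\dot W'$ has average zero,
by (\ref{flux}) and $X''=-N$. Since
$\zeta\mapsto N\cdot\cV(X^a)((\zeta X')')$ is diagonal, by rotational
symmetry, $\dot b$ contributes nothing to the diagonal entries.

To vary $\cV$ we keep the curve and $F$ fixed and move the wall by
$-te_1$, that is to $r=1-t\cos\theta+O(t^2)$. Let $u$ be the flow due
to $F$ and let $s(u)$ be its wall shear. Its derivative $\dot u$ has
no traction on $r=a$ and equals $\cos(\theta)s(u)e_\theta$ on $r=1$.
If $v$ is the flow due to the load $N\rme^{-in\theta}$, the reciprocal
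theorem gives
\[
\int_\T\dot u(X^a)\cdot N\rme^{-in\theta}\,d\theta
=-\int_\T\cos(\theta)s(u)s(v)\,d\theta.
\]
By Lemma~\ref{annulus} and complex conjugation,
$s(v)=-\frac i2S_n(1,0)\rme^{-in\theta}$. Therefore
\[
\big(D\hat R(X^a)e_1\big)_{n,n}=\frac{i\tau_n}{16a},\qquad
\tau_n:=S_n(1,0)\sum_\pm S_{n\pm1}(P_\pm,Q_\pm).
\]
By (\ref{rho}), the function $\rho_n+\frac1{64}\tau_n\,a\log a$ is
rational. Since $\log a$ is not rational on any interval, a finite
relation $\sum t_nr_n=0$ implies that $\sum t_n\tau_n=0$ as an
identity between rational functions.

We examine this identity at $0$ and at $\infty$; in both limits
$\kappa\to1$. Formula (\ref{S}) gives
\[
S_0=2a^2Q,\qquad S_1=\frac{a\{(1-a^4)(P-Q)+4a^2Q\}}{1+a^4},
\]
and, for $q\ge2$ and bounded $P,Q$,
\[
S_q=\left\{\begin{array}{ll}
2q(P-Q)a^q+O(a^{q+2})&\mbox{ as $a\to0$,}\\
-2\{qP+(q-2)Q\}a^{2-q}+O(a^{-q})&\mbox{ as $a\to\infty$.}
\end{array}\right.
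\]
It follows that, as $a\to0$,
\[
\tau_1\sim2a^3,\qquad\tau_2\sim-32a^5,\qquad
\tau_n\sim4n(n-1)(n-2)a^{2n-1}\quad(n\ge3),
\]
while, as $a\to\infty$,
\[
\tau_2\sim96/a,\qquad\tau_3\sim-48/a,\qquad\tau_n=O(a^{-3})\quad(n\ge4).
\]
The first list gives $t_1=0$ and $-32t_2+24t_3=0$. The second then
gives $96t_2-48t_3=0$, so $t_2=t_3=0$. The remaining $\tau_n$ vanish
to different orders at $0$, and hence all the $t_n$ are zero.

We call the divisors formed from
\begin{equation}
\Omega=(\lambda_{n_1},\dots,\lambda_{n_d},m_*),\qquad
\mu_j=\lambda_j\ \ (j\notin\cJ),\qquad\mu_j=0\ \ (j\in\cJ)\label{init}
\end{equation}
the \emph{initial divisors}. They are holomorphic on $\cP$ and real
for real $p$.

\begin{lemma}\label{sublevel}
Let $\cQ\subset\cP\cap\R^2$ be a closed square. There exist an integer
$q\ge1$ and constants $c,C>0$ such that, if $\chi$ is any initial
divisor, $|L|$ is its order, and $f$ is a real function with
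$\|f-\chi/|L|\,\|_{C^q(\cQ)}\le c$, then
\[
{\rm meas}\{p\in\cQ:|f(p)|<t\}\le Ct^{1/q}\qquad\mbox{for all }t>0.
\]
\end{lemma}

\Proof The functions $\chi/|L|$ are uniformly bounded on $\cP$, so
their closure ${\cal F}$ under locally uniform convergence is compact.
By (\ref{tail}), a limit along which $|L|$ or $|j|$ tends to infinity
has the form $\Omega\cdot v$ with $|v|=1$. Every other element of
${\cal F}$ is one of the functions $\chi/|L|$. In both cases
Theorem~\ref{indep} shows that it does not vanish identically.

For every $h\in{\cal F}$ and $p\in\cQ$ some real directional
derivative $\pa_e^ih(p)$, $i\ge0$, is therefore non-zero. A lower
bound for its modulus persists in a neighbourhood of $(h,p)$, and
finitely many such neighbourhoods cover ${\cal F}\times\cQ$. Let
$q\ge1$ bound the orders $i$ that occur. If $c$ is small then, for
each $f$ as in the statement, $\cQ$ is covered by a bounded number of
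discs on each of which $|\pa_e^if|\ge c$ for some $e$ and some
$i\le q$. We now integrate over lines parallel to $e$, using the
elementary fact that $|\phi^{(i)}|\ge c$ on an interval, with $i\ge1$,
implies ${\rm meas}\{|\phi|<t\}\le C_i(t/c)^{1/i}$. The discs with
$i=0$ contribute nothing when $t\le c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant Tori}

\begin{theorem}\label{main}
Let $n_1,\dots,n_d$ be distinct positive integers, let
$c_1,\dots,c_d>0$, and put
\[
\zeta_0=\Phi_*\sum_{i=1}^dc_i\cos(n_i\theta-\vp_i).
\]
Let $\cQ\subset\cP\cap\R^2$ be a closed square on which
$r_{n_1}\cdots r_{n_d}$ has no zero. There exists $\beta_0>0$ such
that for every small enough $\eps>0$ there is a closed set
$\cQ^\eps\subset\cQ$, with
${\rm meas}(\cQ\setminus\cQ^\eps)\le\eps^{\beta_0}$, for which the
following holds. If $(a,g)\in\cQ^\eps$ then (\ref{stokes}) has a
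solution $X(\omega t,\theta+mt)$, $t\in\R$, which encloses the area
$\pi a^2$ and has these properties.

{\rm(i)} $X$ is real analytic on $\T^{d+1}$, and
$\omega_1,\dots,\omega_d,m$ are rationally independent.

{\rm(ii)} $\omega_i=\lambda_{n_i}+O(\eps^{1/2})$ and, in a fixed
analytic norm,
\[
X-X_*=O(\eps),\qquad N_*\cdot(X-X_*)=\eps\zeta_0+O(\eps^{3/2}).
\]
The unparametrized curves $X(\vp,\T)$ form an embedded
$d$-dimensional torus.

{\rm(iii)} The normal displacement $\zeta$ of any solution of the
equation linearized about this motion satisfies
\[
\|\zeta(t)\|_{H^r}\le C_r(1+|t|)\|\zeta(0)\|_{H^r}
\]
for all $t\in\R$ and every Sobolev index $r$.
\end{theorem}

\Proof \emph{The initial state.} Define $\Omega$ and $\mu_j$ by
(\ref{init}). Then $(\pa_\Omega-R(X_*))\zeta_0=0$, so (\ref{normal})
gives $\cL_*(\zeta_0\nu_*)=hX_*'$ for an even function $h$. Its
dependence on $\vp$ involves only the factors $\rme^{\pm i\vp_i}$. The
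corresponding numbers $\pm\lambda_{n_i}+lm_*$ either equal
$\pm r_{n_i}$ or have modulus at least $1/2$. Hence
$\pa_\Omega\xi_0=-h$ has an odd analytic solution which is bounded and
holomorphic in $p$ on a fixed complex neighbourhood of $\cQ$.

Let $G$ multiply $\rme^{\pm in_i\theta}$ by $\rme^{\mp i\vp_i}$ and
fix the other exponentials $\rme^{ij\theta}$. Define $Z_0$ by
\[
X_0=X_*+\eps(\zeta_0\nu_*+\xi_0X_*'),\qquad\Phi_0=\Phi_*G,\qquad
M_0=i\,\diag(\mu_j).
\]
By (\ref{tangent}) and $\av(\zeta_0)=0$, the defects $E$ and $\alpha$
are $O(\eps^2)$. We have
\[
G^{-1}(\omega\cdot\pa_\vp+i\,\diag(\lambda_j))G=\omega\cdot\pa_\vp+M_0,
\]
so $P=O(\eps)$. Finally $z_i=c_i\sin(n_i\theta)+O(\eps)$. At the width
$s=s_0/8$ the state $Z_0$ thus satisfies (\ref{H}), with room to spare
and with $C_0$ independent of $\eps$, and its error is at most
$\gamma_0=C\eps$.

\emph{The iteration.} Let $q$ be as in Lemma~\ref{sublevel}, and put
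\[
\eta_n=\gamma_n^\beta,\qquad\beta=\min\{1/(4C_1),1/(8q)\},\qquad
K_n=\delta_n^{-1}\log(1/\gamma_n).
\]
Then (\ref{scheme}) holds if $\eps$ is small. Put $\cQ_{-1}=\cQ$. Once
$Z_n$ is defined, let $\cQ_n$ be the set of $p\in\cQ_{n-1}$ at which
all its divisors of order at most $K_n$ have modulus at least
$2\eta_n$. We show inductively that Lemma~\ref{step} defines $Z_{n+1}$
on the complex $\eta_n^2$-neighbourhood of $\cQ_n$.

Fix the labels of a divisor and let $\chi_n$ be its value for $Z_n$.
If $i<n$ then $|\chi_{i+1}-\chi_i|\le C|L|\gamma_i^{1/2}$ on the
$\eta_i^2$-neighbourhood of $\cQ_i$. On the neighbourhood of half that
radius, the derivatives of $\chi_{i+1}-\chi_i$ up to order $q$ are
therefore bounded by
\begin{equation}
C|L|\gamma_i^{1/2}\eta_i^{-2q}\le C|L|\gamma_i^{1/4}.\label{cauchy}
\end{equation}
Summing over $i$ shows that $|\nabla\chi_n|\le C|L|$ on the
$\eta_n^2$-neighbourhood of $\cQ_n$. Since $CK_n\eta_n^2\le\eta_n$,
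the divisors of order at most $K_n$ have modulus at least $\eta_n$
there. This justifies the next step. On $\cQ^\eps=\bigcap_n\cQ_n$ the
states converge to a real state $(X,\Omega,\Phi,M)$ with no defects.

\emph{The measure.} Choose smooth functions $\psi_i$ on $\R^2$ which
equal $1$ on $\cQ_i$, are supported within $\eta_i^2/2$ of it, and
have $k$th derivatives bounded by $C_k\eta_i^{-2k}$. The function
\[
\chi_0+\sum_{i<n}\psi_i(\chi_{i+1}-\chi_i)
\]
equals $\chi_n$ on $\cQ_{n-1}$. Each summand again obeys the bound
(\ref{cauchy}), so the function differs from $\chi_0$ by at most
$C|L|\eps^{1/4}$ in $C^q(\cQ)$. Lemma~\ref{sublevel} gives
\begin{equation}
{\rm meas}\{p\in\cQ_{n-1}:|\chi_n(p)|<t\}\le Ct^{1/q}.\label{one}
\end{equation}
There are infinitely many divisors of each order, and it is here that
the decay in Lemma~\ref{bounds} is needed. Put $t_n=\eta_n^{1/(2q)}$.
We first discard those $p$ at which $|\Omega_n\cdot L|<t_n$ for some
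$L$ with $0<|L|\le K_n$. At the remaining points (\ref{tail}) shows
that every divisor (\ref{div}) with $|L|\le K_n$ and
$|j|>K_n+C/t_n$ has modulus at least $t_n/2\ge2\eta_n$. Applying
(\ref{one}) to the finitely many other conditions, we obtain
\begin{eqnarray*}
{\rm meas}(\cQ_{n-1}\setminus\cQ_n)&\le&
CK_n^{d+1}t_n^{1/q}+CK_n^{d+1}(K_n+t_n^{-1})\eta_n^{1/q}\\
&\le&CK_n^{d+2}\gamma_n^{\beta/(2q^2)}.
\end{eqnarray*}
The sum over $n$ is at most $\eps^{\beta_0}$ with
$\beta_0=\beta/(4q^2)$, provided $\eps$ is small.

\emph{Properties of the limit.} If $L\ne0$ then
$|\Omega\cdot L|\ge2\eta_n-C|L|\gamma_n^{1/2}>0$ for large $n$, which
proves (i). The enclosed area is constant in time by (\ref{flux}), and
hence is independent of $\vp$. It equals $\pi a^2$ because $\alpha=0$.

The distance of the limit from $Z_0$ is $O(\eps^{1/2})$, and this
gives the estimates in (ii). It follows that $X(\vp,\T)$ is a normal
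graph over $X_*$ whose height is $\eps\zeta_0/|N_*|+O(\eps^{3/2})$ in
$C^1(\T^{d+1})$. The map $\vp\mapsto\zeta_0(\vp,\cdot)$ embeds $\T^d$
in $C(\T)$, and so does every map close to it in $C^1$.

Finally we write a linearized solution as $Y(t,\theta+mt)$ and put
$\zeta=N(\omega t,\cdot)\cdot Y$. The calculation which gave
(\ref{normal}) shows that
$(\pa_t+m\pa_\theta-R(X(\omega t,\cdot)))\zeta=0$. Since $P=0$ and
$B^2=0$,
\[
\zeta(t)=\Phi(\omega t)\,\diag(\rme^{-i\mu_jt})\,(1-tB)\,
\Phi(0)^{-1}\zeta(0).
\]
The $\mu_j$ are real. The matrices $\Phi(\vp)^{\pm1}$ decay
exponentially away from the diagonal, so they are uniformly bounded on
each $H^r$. This proves (iii).

\begin{corollary}\label{ae}
There is an open neighbourhood of $\{(a,0):a>0,\ a\ne1\}$ in $\R^2$ at
almost every point of which the following holds. For every $d\ge1$ and
every choice of $d$ distinct modes $n_1,\dots,n_d$, the steady film is
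a limit of invariant $d$-dimensional tori of (\ref{stokes}) with the
properties {\rm(i)--(iii)}.
\end{corollary}

\Proof Fix $a_0$ and the modes, and take $c_i=1$. By
Theorem~\ref{indep} the real zeros of $r_{n_1}\cdots r_{n_d}$ form a
null set, and the rest of $\cP\cap\R^2$ is a countable union of
admissible squares. By the Borel--Cantelli lemma almost every point of
such a square lies in $\cQ^\eps$ for $\eps=2^{-n}$ and all large $n$.
There are only countably many choices of modes, and countably many
polydiscs cover the set in the statement.

We end by noting the limits of these results. We have not estimated
the permitted range of $g$ as $a\to1$, and we do not claim that the
steady film is stable in the sense of Lyapunov. The reversing symmetry
is essential to the proof, and it is destroyed by inertia or surface
tension; see \cite{BL,KLV} for the instabilities which can then occur.

\end{document}
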